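\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{\mathbf F_q}
\newcommand\Fqq{\mathbf F_{q^2}}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\Om{\Omega}
\newcommand\ve{\varepsilon}
\newcommand\Fg{\mathfrak g}
\newcommand\Fb{\mathfrak b}
\newcommand\Fn{\mathfrak n}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rem{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[Whittaker vectors and $SL_n$]
{Degenerate Whittaker vectors and the subfield symmetric space of $SL_n$}
\author{Claude}
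\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji and Sorlin computed the dimension of the space of $SL_n(\Fq)$-fixed
vectors in an irreducible $SL_n(\Fqq)$-module, up to a sign and for large
characteristic. We give a short computation, based on Gow's theorem for $GL_n$
and on Zelevinsky's degenerate Whittaker vectors. It is valid for every $q$,
and it determines the sign.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

For a reductive group $G$ over $\Fq$ with Frobenius map $F$, write $m_2(\rho)$
for the dimension of the space of $G^F$-fixed vectors in an irreducible
representation $\rho$ of $G^{F^2}$. These numbers describe the permutation
representation on $G^{F^2}/G^F$. Gow [Go] found them for $GL_n$, and
Kawanaka [K2] and Lusztig [L] treated groups with connected center.
For $SL_n$ they were found, up to a sign $\ve$, by Shoji and Sorlin
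[SS, Theorem 5.3]. That proof passes through Deligne--Lusztig characters,
Shintani descent, and the eigenvalues of the twisting operator on almost
characters.

Another approach comes from $p$-adic groups. Anandavardhanan and Prasad [AP]
showed that a count based on Clifford theory gives $m_2(\rho)$, once one knows
that invariant forms do not vanish on suitable Whittaker vectors. Over finite
fields they obtained the necessary input for cuspidal representations and for
$n=2$. Anandavardhanan and Matringe [AM1] proved the non-vanishing for generic
representations, by means of Shintani--Kawanaka base change. In [AM2] they used
degenerate Whittaker models to treat unitary representations of $p$-adic groups.

In this paper we prove the non-vanishing for all irreducible
$GL_n(\Fqq)$-modules (Theorem \ref{test}). For the modules attached to one-row
partitions, Gow's theorem leaves only one degenerate Whittaker space on which
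an invariant form can be non-zero. The general case follows by induction from a
parabolic subgroup, where the relevant sum has only positive terms. The count
of [AP] then gives every $m_2(\rho)$ (Theorem \ref{main}). Apart from Clifford
theory, the only inputs are the results of Gow and Zelevinsky stated in
\ref{gow} and \ref{zel}.

Section 3 rewrites the answer as the formula of [SS], including the expression
of $\ve$ as a twisted Frobenius--Schur indicator (Theorem \ref{ss}). The case
distinction in the arXiv version of [SS], whose numbering we follow, needs a
small correction; see Remark \ref{corr}. The formula refers to an origin chosen
in each packet of characters, and Section 4 deals with this choice. We get
$\ve=1$ for the Whittaker origin and $\ve=(-1)^{n(q+1)/4}$ for the origin given
by generalized Gelfand--Graev characters. For some packets, [SS] uses an origin
induced from a Levi subgroup. The comparison with that convention, in
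\ref{ind} and Proposition \ref{indp}, is the one place where we use a result on
Shintani descent, together with a normalization of labels taken from [SS].
The computation of $m_2(\rho)$ does not depend on it.

\par\bigskip
\begin{center}{\sc Contents}\end{center}
\par 1. $GL_n(\Fq)$-invariants and degenerate Whittaker vectors.
\par 2. Determination of $m_2(\rho)$ for $\rho\in\Irr SL_n(\Fqq)$.
\par 3. Parametrization of characters and the formula of Shoji and Sorlin.
\par 4. Determination of the sign $\ve$.

\section{$GL_n(\Fq)$-invariants and degenerate Whittaker vectors}

\para\label{gow}
Put $k=\Fq$ and $K=\Fqq$, and let $F$ be the $q$-th power map on matrix entries.
Modules are complex and finite dimensional. Characters of $K^*$ are viewed as
characters of $GL_n(K)$ through the determinant. We write $V^\dagger$ for the
dual of $V\circ F$, so that
$(V\otimes\alpha)^\dagger=V^\dagger\otimes\alpha^{-q}$.
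Gow's theorem [Go, Theorem 3.6] reads as follows.

\par\medskip\noindent
(G) \emph{For an irreducible $GL_n(K)$-module $\pi$, the space $\pi^{GL_n(k)}$
is a line if $\pi^\dagger\simeq\pi$, and is zero otherwise.}
\par\medskip

Fix a non-trivial additive character $\psi$ of $K$ which is trivial on $k$.
Then $\psi\circ F=\psi\iv$. Let $U\subset GL_n(K)$ be the upper unitriangular
group. A composition $\mu$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks.
Put
\[
\psi_\mu(u)=\psi\Bigl(\sum u_{i,i+1}\Bigr)\qquad(u\in U),
\]
where $i$ runs over the indices such that $i$ and $i+1$ lie in the same block.
Let $V_\mu$ be the $\psi_\mu$-eigenspace of $U$ in a module $V$, and $e_\mu$ the
projector onto it. An irreducible module $V$ is \emph{generic} if
$V_{(n)}\ne0$.

We call $V$ \emph{$\mu$-distinguished} if some $GL_n(k)$-invariant linear form
on $V$ is non-zero on $V_\mu$. By using an invariant inner product, one sees
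that this holds if and only if $e_\mu v\ne0$ for some $GL_n(k)$-fixed
vector $v$.

\para\label{zel}
We recall some facts from [Gr] and [Z, \S\S9--12]. The irreducible
$GL_n(K)$-modules are indexed by the partition-valued functions $\lambda$ on
the set of cuspidal modules $\sigma$ such that
$\sum_\sigma\deg\sigma\cdot|\lambda(\sigma)|=n$. Here $\deg\sigma=m$ if $\sigma$
is a $GL_m(K)$-module. The operation $\dagger$ acts on $\lambda$ by permuting
the $\sigma$.

Let $S(\sigma,r)$ be the module for which $\lambda(\sigma)=(r)$ and all other
values are empty. The indexing is the one in which $S(1,r)$ is trivial.
Harish-Chandra induction is denoted by $\times$; it is commutative up to
isomorphism.

\par\medskip\noindent
(Z1) \emph{Let $\sigma\not\simeq\sigma'$ and $r,r'\ge0$. Then
$S(\sigma,r)\times S(\sigma',r')$ is the irreducible module with
$\lambda(\sigma)=(r)$ and $\lambda(\sigma')=(r')$. It is generic if and only if
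$r,r'\le1$. Its Harish-Chandra restrictions are sums of outer tensor products of
modules $S(\sigma,a)\times S(\sigma',a')$ with $a\le r$, $a'\le r'$.}

\par\medskip\noindent
(Z2) \emph{Let $\pi$ be indexed by $\lambda$. Define the type $\mu$ of $\pi$ by
$\mu_j=\sum_\sigma\deg\sigma\cdot\lambda(\sigma)'_j$, where the prime denotes
the dual partition. Let $I(\pi)$ be the product of the
$S(\sigma,\lambda(\sigma)_i)$ over all $\sigma$ and $i$. Then $\pi$ is a
submodule of $I(\pi)$, and $\dim\pi_\mu=\dim I(\pi)_\mu=1$.}
\par\medskip

The first lemma is the familiar descent along mirabolic subgroups; compare
[AP, \S4].

\begin{lem}\label{mir}
If $v\ne0$ is a $GL_n(k)$-fixed vector in a $GL_n(K)$-module, then
$e_\nu v\ne0$ for some composition $\nu$ of $n$.
\end{lem}

\begin{proof}
Let $C_j\simeq K^{j-1}$ be the subgroup of $U$ whose off-diagonal entries lie in
column $j$, and put $U_j=C_{j+1}\cdots C_n$. For $j=n,\dots,1$ we find a
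character
\[
\theta_j(u)=\psi\Bigl(\sum_{i\ge j}\epsilon_iu_{i,i+1}\Bigr),
\qquad\epsilon_i\in\{0,1\},
\]
of $U_j$ such that the $\theta_j$-component $v_j$ of $v$ is non-zero. The case
$j=n$ is trivial, and the case $j=1$ is the lemma.

Suppose that $\theta_j$ has been found, with $j>1$. The group $GL_{j-1}(K)C_j$
normalizes $U_j$ and fixes $\theta_j$. Hence $v_j$ is fixed by
$GL_{j-1}(k)C_j(k)$. The characters of $C_j$ occurring in $v_j$ are therefore
trivial on $C_j(k)$, and have the form $x\mapsto\psi(\xi\cdot x)$ with
$\xi\in k^{j-1}$. Since $GL_{j-1}(k)$ permutes the non-zero $\xi$ transitively,
either $\xi=0$ or $\xi=(0,\dots,0,1)$ occurs. Take $\epsilon_{j-1}=0$ or $1$
accordingly.
\end{proof}

\begin{lem}\label{prod}
If $V_1$ is $\mu$-distinguished and $V_2$ is $\nu$-distinguished, then
$V_1\times V_2$ is $(\mu+\nu)$-distinguished. Here the sum is taken part by
part, after adding zeros at the end.
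\end{lem}

\begin{proof}
Let $V_i$ be a $GL_{n_i}(K)$-module, and let $P$ be the block upper triangular
subgroup of $GL_n(K)$ of type $(n_1,n_2)$. Realize $V_1\times V_2$ as the space
of functions $f:GL_n(K)\to V_1\otimes V_2$ with $f(pg)=pf(g)$ for $p\in P$.
Choose invariant forms $\ell_i$ on $V_i$ and vectors $v_1\in(V_1)_\mu$,
$v_2\in(V_2)_\nu$ with $\ell_i(v_i)=1$.

In the $j$-th block of $\mu+\nu$, give color 2 to the first $\nu_j$ indices and
color 1 to the last $\mu_j$. Let $w$ be the permutation matrix which moves the
indices of color 1 in front of those of color 2, keeping the order within each
color. An element $u\in U$ lies in $w\iv Pw$ if and only if $u_{ab}=0$ whenever
$a$ has color 2 and $b$ has color 1. In that case the diagonal blocks of
$wuw\iv$ are the two submatrices $u_1,u_2$ of $u$ given by the colors. Inside a
block the color can change only from 2 to 1, so
$\psi_{\mu+\nu}(u)=\psi_\mu(u_1)\psi_\nu(u_2)$. Therefore
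\[
f(pwu)=\psi_{\mu+\nu}(u)\,p(v_1\otimes v_2)\qquad(p\in P,\ u\in U),
\]
extended by zero, is a well-defined element of $(V_1\times V_2)_{\mu+\nu}$.

The linear form
\[
\ell(f')=\sum_{h\in GL_n(k)}(\ell_1\otimes\ell_2)(f'(h))
\]
is $GL_n(k)$-invariant. By the Bruhat decomposition,
$GL_n(k)\cap PwU=P(k)wU(k)$. Since $\psi$ is trivial on $k$, each element of
this set contributes $1$ to $\ell(f)$. Hence $\ell(f)\ne0$.
\end{proof}

\begin{thm}\label{test}
Let $\pi$ be an irreducible $GL_n(K)$-module of type $\mu$ such that
$\pi^\dagger\simeq\pi$. Then $\pi$ is $\mu$-distinguished.
\end{thm}

\begin{proof}
First let $\pi$ be one of the modules
\begin{equation*}\tag{$*$}
S(\sigma,r)\quad(\sigma^\dagger\simeq\sigma),\qquad
S(\sigma,r)\times S(\sigma^\dagger,r)\quad(\sigma^\dagger\not\simeq\sigma).
\end{equation*}
By (G) it has a $GL_n(k)$-fixed vector $v\ne0$. By Lemma \ref{mir},
$e_\nu v\ne0$ for some $\nu$. The projection of $v$ to the Harish-Chandra
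restriction of $\pi$ to $\prod_jGL_{\nu_j}(K)$ is fixed by
$\prod_jGL_{\nu_j}(k)$, and is not killed by $e_\nu$. So this restriction has an
irreducible summand $\boxtimes_j\tau_j$ in which every $\tau_j$ is generic and
has a non-zero $GL_{\nu_j}(k)$-fixed vector. By (G),
$\tau_j^\dagger\simeq\tau_j$. Now (Z1) forces $\tau_j=\sigma$ for all $j$ in the
first case, and $\tau_j=\sigma\times\sigma^\dagger$ for all $j$ in the second.
Hence $\nu=\mu$, as required.

In general $\lambda(\sigma^\dagger)=\lambda(\sigma)$ for all $\sigma$. Thus
$I(\pi)$ is a product of modules $(*)$, whose types add up to $\mu$. By
Lemma \ref{prod}, $I(\pi)$ is $\mu$-distinguished. Since $I(\pi)_\mu=\pi_\mu$ by
(Z2), so is $\pi$.
\end{proof}

\section{Determination of $m_2(\rho)$ for $\rho\in\Irr SL_n(\Fqq)$}

\para\label{pack}
From now on $G=SL_n$. Let $\pi$ be an irreducible $GL_n(K)$-module of type
$\mu$. The constituents of its restriction to $G^{F^2}$ form the \emph{packet}
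of $\pi$. Two modules have the same packet if and only if they are twists of
each other by a character of $K^*$. Let $X$ be the group of characters $\omega$
of $K^*$ with $\pi\otimes\omega\simeq\pi$, and put
\[
t=|X|,\quad A=K^*/(K^*)^t,\quad d=\gcd(t,q+1),\quad d'=\gcd(t,q-1).
\]

Since $K^*$ is cyclic, Clifford theory shows that the restriction of $\pi$ is
multiplicity free, and that $A$ permutes its summands simply transitively.
Exactly one summand $V(1)$ contains the line $\pi_\mu$, because
$U\subset G^{F^2}$. For $a\in A$ put $V(a)=gV(1)$, where $\det g$ represents
$a$, and let $\rho(\pi,a)$ be the character of $V(a)$. Twisting $\pi$ does not
change $\rho(\pi,a)$, and every irreducible character of $G^{F^2}$ has this
form.

Let $A^F$ be the subgroup of $F$-fixed elements of $A$, and let
$A^+=\{aF(a)\mid a\in A\}$, which is the image of $k^*$. Their orders are $d'$
and $t/d$, so
\[
\kappa=[A^F:A^+]=dd'/t .
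\]
The cyclic group $A^F/A^+$ is killed by $2$, so $\kappa$ is $1$ or $2$. A
comparison of powers of $2$ shows that $\kappa=2$ if and only if $t$ and
$(q^2-1)/t$ are both even.

We call the packet \emph{symmetric} if $\pi^\dagger$ is a twist of $\pi$, and
\emph{distinguished} if some twist of $\pi$ is fixed by $\dagger$.

\begin{thm}\label{main}
For every $q$ and $n$ we have
\[
m_2(\rho(\pi,a))=\begin{cases}
\kappa&\text{if the packet of $\pi$ is distinguished and $a\in A^+$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
The space $\pi^{G^F}$ is the direct sum of the eigenspaces $\pi[\chi]$ of
$GL_n(k)$, where $\chi$ runs over the characters of $k^*$. If $\alpha$ extends
$\chi$ to $K^*$, then $\pi[\chi]=(\pi\otimes\alpha\iv)^{GL_n(k)}$. By (G), all
these spaces vanish unless the packet is distinguished.

So assume that $\pi^\dagger\simeq\pi$. Then $\pi\otimes\alpha\iv$ is fixed by
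$\dagger$ if and only if $\alpha^{q+1}\in X$. Since
$\alpha^{q+1}=\chi\circ N_{K/k}$, this means that $\chi^t=1$. By (G), the space
$\pi[\chi]$ is a line for these $d'$ characters $\chi$, and is zero for the
others.

The subspace $W=\bigoplus_{a\in A^+}V(a)$ is $GL_n(k)$-stable and contains
$\pi_\mu$. If $\chi^t=1$, Theorem \ref{test} applied to $\pi\otimes\alpha\iv$
gives a $\chi$-equivariant linear form which is non-zero on $W$. Hence $\chi$
occurs in $W$, and the line $\pi[\chi]$ lies in $W$. It follows that
$\pi^{G^F}\subset W$. Finally, $GL_n(k)$ normalizes $G^F$ and permutes the $t/d$
summands of $W$ transitively. So each of them has $d'/(t/d)=\kappa$ independent
$G^F$-fixed vectors.
\end{proof}

\para
The formula in [SS] also involves the twisted Frobenius--Schur indicator
\[
c_2(\rho)=|G^{F^2}|\iv\sum_{g\in G^{F^2}}\rho(gF(g)).
\]
We use the following description of it from [KM]. If an irreducible module with
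character $\rho$ carries a non-zero bilinear form $B$ with
$B(gv,F(g)v')=B(v,v')$, then $B(v',v)=c_2(\rho)B(v,v')$. The idea of reading off
such a sign on a Whittaker line is taken from Prasad [P].

\begin{prop}\label{fs}
Assume that the packet of $\pi$ is symmetric. Then
$\rho(\pi,a)^\dagger=\rho(\pi,F(a))$. If the packet is not distinguished, then
$\kappa=2$ and
\[
c_2(\rho(\pi,a))=\begin{cases}
1&\text{if }a\in A^+,\\ -1&\text{if }a\in A^F-A^+.
\end{cases}
\]
\end{prop}

\begin{proof}
Write $\pi\simeq\pi^\dagger\otimes\theta$. There is a non-degenerate bilinear
form $B$ on $\pi$ such that
\[
B(gv,F(g)v')=\theta(\det g)B(v,v')\qquad(g\in GL_n(K)).
\]
Since $\psi_\mu\circ F=\psi_\mu\iv$, it pairs the line $\pi_\mu$ with itself.
Choose $v\in\pi_\mu$ with $B(v,v)=1$. If $x=\det g$ represents $a$, then
$gv\in V(a)$, $F(g)v\in V(F(a))$, and
\[
B(gv,F(g)v)=\theta(x),\qquad B(F(g)v,gv)=\theta(x^q).
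\]
This proves the first assertion. It also gives
$c_2(\rho(\pi,a))=\theta(x^{q-1})$ for $a\in A^F$.

Thus $a\mapsto c_2(\rho(\pi,a))$ is a character of $A^F/A^+$. It is trivial if
and only if $\theta$ is trivial on $(K^*)^{q-1}\cap(K^*)^t$. By duality this
holds if and only if $\theta\alpha^{q+1}\in X$ for some character $\alpha$,
which is the condition for $\pi\otimes\alpha$ to be fixed by $\dagger$. The
second assertion follows.
\end{proof}

\section{Parametrization of characters and the formula\\ of Shoji and Sorlin}

\para\label{lab}
We recall the labels used in [S] and [SS, \S2]. Let $s$ be an $F^2$-fixed
semisimple element of $G^*=PGL_n$. Let $W_s^0$ be the Weyl group of its
connected centralizer and $\Om_s$ the component group of its centralizer. Write
$\delta$ for the action of $F^2$. Take $E\in\Irr W_s^0$ whose $\Om_s$-orbit is
$\delta$-stable, and put
\[
\Om=\{u\in\Om_s\mid{}^uE=E\},\qquad
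\wt\Om=\{y\in\Om_s\mid{}^{y\delta}E=E\}.
\]
Let $\Om^\delta$ be the group of $\delta$-fixed elements of $\Om$. Let
$\Om_\delta$ and $\wt\Om_\delta$ be the quotients of $\Om$ and $\wt\Om$ by
$\{u\iv\delta(u)\mid u\in\Om\}$. The characters attached to $(s,E)$ are written
$\rho_{\eta,z}$, with $\eta\in(\Om^\delta)^\wedge$ and $z\in\wt\Om_\delta$.

These labels have a concrete meaning. Lift $s$ to $\dot s\in GL_n(K)$. The pair
$(\dot s,E)$ assigns to each eigenvalue of $\dot s$ a partition of its
multiplicity. We call such an assignment $\Lambda$ a \emph{parameter}. The group
$\bar k^*$ acts on parameters by multiplying the eigenvalues. The map
$x\mapsto x^{-q}$ induces a permutation $\phi$ of the parameters, and
$\phi(c\Lambda)=c^{-q}\phi(\Lambda)$. In Green's classification [Gr], the
irreducible $GL_n(K)$-modules correspond to the parameters fixed by $\phi^2$.
Twisting corresponds to the action of $K^*$, and $\dagger$ corresponds to
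$\phi$.

Identify the class of $\dot u$ in $\Om_s$ with the scalar $u$ given by
$\dot u\iv\dot s\dot u=u\dot s$. Then $\Om_s$ is the group of scalars preserving
the conjugacy class of $\dot s$. The pair $(\dot s,{}^uE)$ has parameter
$u\Lambda$, so $\Om$ is the stabilizer of $\Lambda$. If $y\in\wt\Om$ represents
$z$, the characters $\rho_{\eta,z}$ form the packet of the module $\pi_z$ with
parameter
\[
c\Lambda,\qquad\text{where }c^{q^2-1}=y.
\]
This identifies $\wt\Om_\delta$ with the set of packets whose parameters are
multiples of $\Lambda$.

All the $\pi_z$ have the same type $\mu$, namely the sum of the duals of the
partitions in $\Lambda$. They also have the same group
$X=\Om\cap K^*=\Om^\delta$. Hence $t=|\Om^\delta|=|\Om_\delta|$ divides every
$\mu_j$, and $(\Om^\delta)^\wedge=A$. The label $\eta$ records the action of $A$
on a chosen \emph{origin} $\rho_{1,z}$ of the packet. That is,
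\[
\rho_{\eta,z}=\rho(\pi_z,\eta a_z)
\]
for certain $a_z\in A$. We call the origins \emph{admissible} if all the $a_z$
are equal to one element $a\in A^F$. The simplest example is $a_z=1$. The
origins of [SS] are examined in Section 4.

\para
Assume that $F(s)=s\iv$, and rescale $\dot s$ so that $F(\dot s)=\dot s\iv$.
Write $\gamma$ for the action of $F$ on $W_s^0$ and $\Om_s$. Then
$\gamma(u)=u^{-q}$, and $(\dot s,{}^\gamma E)$ has parameter $\phi(\Lambda)$.
The two groups of characters which occur in [SS] are therefore
\begin{align*}
(\Om^\delta)^\wedge_{-\gamma}&=\{\eta\mid\gamma(\eta)=\eta\iv\}=A^F,\\
(\Om^\delta)^\wedge_-&=\{\eta\iv\gamma(\eta)\mid\eta\in A\}=A^+.
\end{align*}
Let $\wt\Om_\delta^+$ be the image in $\wt\Om_\delta$ of
$\{u\gamma(u)\mid u\in\Om_s,\ {}^{u\gamma}E=E\}$. It is non-empty if and only if
the $\Om_s$-orbit of $E$ is $F$-stable. In that case, as in [SS, (5.2.2)], put
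$\wt\Om_\delta^\gamma=\Om_\delta^\gamma z_1$ for any $z_1\in\wt\Om_\delta^+$.
Here $\Om_\delta^\gamma$ is the group of $\gamma$-fixed elements of
$\Om_\delta$. The sets $\wt\Om_\delta^+\subset\wt\Om_\delta^\gamma$ have $t/d'$
and $d$ elements, so they coincide exactly when $\kappa=1$.

\begin{lem}\label{dict}
Assume that $F(s)=s\iv$. The packet of $\pi_z$ is distinguished if and only if
$z\in\wt\Om_\delta^+$. If $\wt\Om_\delta^+\ne\emptyset$, it is symmetric if and
only if $z\in\wt\Om_\delta^\gamma$.
\end{lem}

\begin{proof}
Put $u=c^{-q-1}$. The parameter $c\Lambda$ is fixed by $\phi$ if and only if
$u\phi(\Lambda)=\Lambda$, that is, $u\in\Om_s$ and ${}^{u\gamma}E=E$. Its label
is then $c^{q^2-1}=u\gamma(u)$. Every scalar $u$ has the form $c^{-q-1}$, so the
first assertion follows.

Let $\Lambda_1$ be a $\phi$-fixed parameter with label $z_1$. For $y\in\Om$, the
label $yz_1$ belongs to $c\Lambda_1$, where $c^{q^2-1}=y$. Since
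$\phi(c\Lambda_1)=c^{-q}\Lambda_1$, the operation $\dagger$ sends this label to
$\gamma(y)z_1$. This gives the second assertion.
\end{proof}

We now obtain [SS, Theorem 5.3].

\begin{thm}\label{ss}
Let $\rho_{\eta,z}$ be attached to $(s,E)$.
\begin{enumerate}
\item If no $G^*$-conjugate $s'$ of $s$ satisfies $F(s')={s'}\iv$, then
$m_2(\rho_{\eta,z})=0$.
\item If $F(s)=s\iv$ and the $\Om_s$-orbit of $E$ is not $F$-stable, then
$m_2(\rho_{\eta,z})=0$.
\item Let $F(s)=s\iv$, let the $\Om_s$-orbit of $E$ be $F$-stable, and let the
origins be admissible.
\begin{enumerate}
\item If $t=dd'$, in particular if $t$ is odd, then
\[
m_2(\rho_{\eta,z})=\begin{cases}
1&\text{if }\eta\in(\Om^\delta)^\wedge_{-\gamma},\ z\in\wt\Om_\delta^\gamma,\\
0&\text{otherwise.}
\end{cases}
\]
\item If $t=dd'/2$, then
\[
m_2(\rho_{\eta,z})=\begin{cases}
1+\ve&\text{if }\eta\in(\Om^\delta)^\wedge_-,\ z\in\wt\Om_\delta^+,\\
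1-\ve&\text{if }\eta\in(\Om^\delta)^\wedge_{-\gamma}-(\Om^\delta)^\wedge_-,\
 z\in\wt\Om_\delta^+,\\
0&\text{otherwise,}
\end{cases}
\]
where $\ve=c_2(\rho_{1,z_0})$ for any
$z_0\in\wt\Om_\delta^\gamma-\wt\Om_\delta^+$. Moreover, $\ve=1$ if $a\in A^+$,
and $\ve=-1$ otherwise.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
If the packet is distinguished, some multiple of $\Lambda$ is fixed by $\phi$,
and so $F(s)$ is conjugate to $s\iv$. Lang's theorem then gives a conjugate $s'$
with $F(s')={s'}\iv$. Thus (i) follows from Theorem \ref{main}.

If $F(s)=s\iv$, Theorem \ref{main} and Lemma \ref{dict} give
\[
m_2(\rho_{\eta,z})=\begin{cases}
\kappa&\text{if }z\in\wt\Om_\delta^+\text{ and }\eta a_z\in A^+,\\
0&\text{otherwise.}
\end{cases}
\]
In (ii) the set $\wt\Om_\delta^+$ is empty. In (iii)(a) we have $A^+=A^F$ and
$\wt\Om_\delta^+=\wt\Om_\delta^\gamma$. In (iii)(b) the condition
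$\eta a\in A^+$ says that $\eta$ lies in the same coset of $A^+$ in $A^F$ as
$a$. This is the stated formula, with $\ve=1$ or $-1$ according as $a\in A^+$ or
not. By Lemma \ref{dict}, the packet of $\pi_{z_0}$ is symmetric and not
distinguished. Hence $c_2(\rho_{1,z_0})=\ve$ by Proposition \ref{fs}.
\end{proof}

\rem\label{corr}
In the arXiv version of [SS], the cases (a) and (b) are stated as ``$t$ odd''
and ``$t$ even'', while the proof treats them as $t=dd'$ and $t=dd'/2$. The two
distinctions differ when $t$ is even and $(q^2-1)/t$ is odd. Then no $z_0$
exists, and (a) is the correct formula. For example, let $n=8$, $q=19$, and let
$\pi$ be the product of the eight characters of $K^*$ of order dividing $8$.
Here $t=8$, $d=4$, $d'=2$, and two members of the packet have $m_2=1$.

\section{Determination of the sign $\ve$}

\para\label{gggr}
In this section the characteristic is large enough for the constructions of
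[S], as is assumed in [SS]. We first consider the origin defined by generalized
Gelfand--Graev characters [SS, 2.5].

Let $N$ be the nilpotent Jordan matrix of type $\mu$, and let $N^*$ be its
partner in the standard $\mathfrak{sl}_2$-triple. The non-zero entries of $N^*$
lie in $k$, and occupy exactly the positions $(i+1,i)$ with $i,i+1$ in the same
block. In the Dynkin grading of $\Fg=\mathfrak{gl}_n(K)$, the space
$\Fg_{\ge1}$ is spanned by off-diagonal matrix units, and $\ad N^*$ is injective
on it. Let $\psi_2$ be the composite of $\Tr_{K/k}$ with a non-trivial additive
character of $k$, and put
\[
\vartheta(y)=\psi_2\bigl(\tr N^*(y-1)\bigr).
\]
This is a linear character of Kawanaka's subgroup $U_N\subset1+\Fg_{\ge1}$, and
$\Gamma_N$ is the character of $G^{F^2}$ induced from it. A packet of type $\mu$
has exactly one member in $\Gamma_N$ ([K1], [S, \S2]). We call this member the
\emph{Kawanaka origin}.

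The function $\vartheta$ is also a linear character of $U$. The following lemma
is a finite analogue of a result of Gomez, Gourevitch and Sahi [GGS].

\begin{lem}\label{cmp}
A $G^{F^2}$-module which contains the character $\vartheta$ of $U$ also contains
the character $\vartheta$ of $U_N$.
\end{lem}

\begin{proof}
Let $e$ and $e_N$ be the idempotents of these two characters. We show that
$eye=0$ for $y\in U_N-U$. This gives $ee_Ne=[U_N:U\cap U_N]\iv e$, and hence the
lemma.

Let $\Fb$ and $\Fn$ be the spaces of upper and strictly upper triangular
matrices. If $eye\ne0$, then $\vartheta(u)=\vartheta(yuy\iv)$ for all
$u\in U\cap y\iv Uy$. So $N^*-y\iv N^*y$ is orthogonal to $\Fn\cap y\iv\Fn y$
for the trace form. It therefore lies in $\Fb+y\iv\Fb y$, and
\[
yN^*-N^*y\in y\Fb+\Fb y .
\]
Let $y_0$ be the part of $y$ on its lowest non-zero diagonal $i-j=r$. Since
$y\notin U$, we have $r\ge1$ and $0\ne y_0\in\Fg_{\ge1}$. The matrices in
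$y\Fb+\Fb y$ vanish on the diagonal $i-j=r+1$. Hence $[y_0,N^*]=0$, which
contradicts the injectivity of $\ad N^*$ on $\Fg_{\ge1}$.
\end{proof}

\begin{prop}\label{sign}
The Kawanaka origins are admissible. For them, the sign in
Theorem \ref{ss} (iii)(b) is $\ve=(-1)^{n(q+1)/4}$.
\end{prop}

\begin{proof}
Write $\psi_2(x)=\psi(\Delta x)$. Since $\psi_2$ is $F$-invariant, we have
$\Delta^q=-\Delta$ and $\Delta^2\in k^*$. Let $D$ be the diagonal matrix whose
first entry in each block is $1$, and which satisfies
$D_{i+1}/D_i=\Delta N^*_{i+1,i}$ within each block. Then $U$ acts on
$D(\pi_z)_\mu$ by $\vartheta$. By Lemma \ref{cmp}, the Kawanaka origin is
$\rho(\pi_z,a)$, where $a$ is the class of $\det D$. This does not depend on
$z$, and
\[
\det D\in\Delta^bk^*,\qquad b=\sum_j\binom{\mu_j}{2}.
\]

If $t$ is odd, then $(\det D)^{q-1}=\pm1$ is a $t$-th power, so $a\in A^F$.
Let $t$ be even. Then $q$ is odd and all $\mu_j$ are even, so
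$b\equiv n/2\pmod2$. If $4$ divides $n$, then $a\in A^+$ and $\ve=1$.

If $n\equiv2\pmod4$, then $t\equiv2\pmod4$. Since $-1$ is a square in $K$, it is
a $t$-th power, and again $a\in A^F$. The image of $a$ in $A/A^+$ is that of
$\Delta$, and has order at most $2$. This group is cyclic of order
$d\equiv2\pmod4$, and the elements of $k^*$ are squares in $K$. Hence $a\in A^+$
if and only if $\Delta$ is a square in $K$. Therefore
$\ve=\Delta^{(q^2-1)/2}=(-1)^{(q+1)/2}$.
\end{proof}

\para\label{ind}
For the pairs $(s,E)$ in [SS, (2.5.1)], the origin used in [S] and [SS] is the
Kawanaka origin. For the other pairs it is obtained from the Kawanaka origin of
a Levi subgroup $L$ by Harish-Chandra and Lusztig induction [S, 4.5]. To show
that Theorem \ref{ss} applies to these labels also, we use two of their
properties. Neither concerns $G^F$-invariants.

\par\medskip\noindent
(S1) Let $m$ be sufficiently divisible, and put $K_m=\mathbf F_{q^{2m}}$. Over
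$K_m$ the group $L$ is split, and the origins are Harish-Chandra induced. For
$x\in\Om^\delta$, the origin $\rho^{(m)}_{1,x}\in\Irr SL_n(K_m)$ is
$F^2$-stable. By [S, Theorem 4.7], the Shintani descent to $G^{F^2}$ of an
extension of it is a root of unity times
\[
R=t\iv\sum_{\eta,z}\eta(x)\rho_{\eta,z}.
\]

\par\medskip\noindent
(S2) The remaining choices are made over $k$, so that the origin of a symmetric
packet is fixed by $\dagger$. This is the normalization of
[SS, (2.5.2) and 2.9], and we take it as part of the definition of those
labels.

\begin{prop}\label{indp}
In the situation of Theorem \ref{ss} (iii), the origins of \ref{ind} are
admissible.
\end{prop}

\begin{proof}
Define $\psi_\mu^{(m)}$ on $U(K_m)$ by means of $\psi\circ\Tr_{K_m/K}$. The
character $\rho^{(m)}_{1,x}$ is induced from the Kawanaka origin $\rho_L$ in the
packet of some $\pi_1\boxtimes\dots\boxtimes\pi_r$. The types of the $\pi_i$ add
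up to $\mu$. Apply Lemma \ref{cmp} over $K_m$ to each factor. It shows that
$\rho_L$ contains $D(v_1\otimes\dots\otimes v_r)$, where $v_i$ spans the
degenerate Whittaker line of $\pi_i$ and $D$ is a diagonal matrix independent
of $m$.

As $m$ is sufficiently divisible, $\det D$ and $-1$ are $n$-th powers in $K_m$.
So $D$ and the permutation matrices lie in $SL_n(K_m)$ up to scalars. The
function $f$ constructed in Lemma \ref{prod}, with $r$ factors, therefore gives
a $\psi_\mu^{(m)}$-eigenvector in $\rho^{(m)}_{1,x}$. By (Z2) this eigenspace is
a line.

Shintani descent is an isometry, commutes with restriction to the connected
group $U$, and sends $\psi_\mu^{(m)}$ to $\psi_\mu$. Thus (S1) gives
$|\langle R|_U,\psi_\mu\rangle|=1$. On the other hand, $\rho_{\eta,z}$ contains
$\psi_\mu$ only for $\eta=a_z\iv$, and then exactly once. Hence
\[
\Bigl|\sum_{z}a_z(x)\iv\Bigr|=t .
\]
This sum consists of $t$ roots of unity, so they are all equal. Since $x$ is
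arbitrary, $a_z$ is independent of $z$. Its value lies in $A^F$, by (S2) and the
first assertion of Proposition \ref{fs}.
\end{proof}

\rem
In [SS, Remark 5.4] it is observed that Lusztig's conjectural formula holds for
$SL_n$ provided that $\ve=1$. This is always so for the origins $\rho(\pi_z,1)$,
which are defined by an additive character trivial on $\Fq$. For the Kawanaka
origins, which are defined by $\psi_2$, the sign is $-1$ exactly when
$n\equiv2$ and $q\equiv1\pmod4$.

\end{document}
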